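\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{\bf Finite time blow-up from smooth data for the dynamics of dislocation densities under a uniform applied stress}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the two-dimensional Groma--Balogh model for densities of edge dislocations, with an applied shear stress that depends on time but not on position. We construct smooth, periodic, non-negative initial densities and an applied stress, arbitrarily small in $L^1$ in time, for which the densities become unbounded in finite time. Such a stress only translates the two types of dislocations relative to each other; it changes neither the entropy inequality nor the local theory. The construction uses nested dislocation walls of alternating signs, each of which cuts the next one out of the smooth data. The main tool is a propagation estimate for the support that requires no upper bound on the density.
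\end{abstract}

\noindent{\small{\bf AMS Classification:} 35B44, 35Q74, 35Q49, 74H35.}\\
{\small{\bf Key words:} blow-up, non-local transport equations, Riesz transform, dislocation walls, dynamics of dislocation densities.}

\section{Introduction}

\subsection{Physical motivation and presentation of the model}

Plastic deformation in a crystal is carried by line defects called dislocations. The cross-sections of straight, parallel edge dislocations are points of the plane $(x_1,x_2)$. They glide in the $x_1$ direction under the shear stress, and the two types $(+)$ and $(-)$ glide in opposite senses. Groma and Balogh \cite{GB} proposed a mean field model for this motion. We use the formulation of Cannone, El Hajj, Monneau and Ribaud \cite{CEMR}, and add to the internal stress an applied stress $a(t)$, uniform in space:
\begin{equation}\tag{P}\label{P}
\p_t\rho^\pm=\mp\Big(R_1^2R_2^2(\rho^+-\rho^-)+a(t)\Big)\,\p_1\rho^\pm .
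\end{equation}
Here $R_1^2R_2^2$ is the Fourier multiplier $k_1^2k_2^2/|k|^4$ on $\T^2=\R^2/\mathbb Z^2$, with value $0$ at $k=0$. The dislocation densities are $\theta^\pm=\p_1\rho^\pm$. As in \cite{CEMR}, the data satisfy, for some $L>0$,
\begin{equation}\tag{H}\label{H}
\rho_0^\pm(x_1+1,x_2)=\rho_0^\pm(x)+L,\qquad \rho_0^\pm(x_1,x_2+1)=\rho_0^\pm(x),\qquad \p_1\rho_0^\pm\ge0 .
\end{equation}

For $a=0$, global weak solutions were constructed in \cite{CEMR} by means of an entropy inequality, which bounds the densities in $L\log L$. Smooth solutions exist for a short time \cite{E10,LMX}, and persist as long as the densities are bounded \cite{LMX}. The question left by these works is whether smooth non-negative densities can concentrate in finite time. We show that, under a uniform applied stress, they can.

\subsection{Main result}

\begin{theo}[Blow-up from smooth data]\label{main}
Let $L>0$ and $\varepsilon>0$. There exist $T\in(0,\varepsilon]$, initial data $\rho_0^\pm\in C^\infty(\R^2)$ satisfying \eqref{H}, and $a\in C^\infty([0,T))$ with
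$$\int_0^T|a(t)|\,dt\le\varepsilon,$$
such that the solution of \eqref{P} is smooth on $\R^2\times[0,T)$ and
$$\limsup_{t\uparrow T}\ \max_\pm\|\p_1\rho^\pm(\cdot,t)\|_{L^\infty}=+\infty .$$
\end{theo}

\begin{rem}[Role of the applied stress]
Since $\nabla a=0$, the applied stress compresses nothing. It drops out of the entropy inequality and of the Sobolev estimates of the local theory (see Section \ref{s2}). For solutions depending only on $x_1+x_2$, one has $\p_1R_1^2R_2^2(\rho^+-\rho^-)=(\theta^+-\theta^-)/4$, so the maximum of the densities cannot increase, whatever $a$ is. The singularity is therefore a non-linear, two-dimensional effect. Theorem \ref{main} also shows that no a priori estimate insensitive to uniform loads can give global regularity.
\end{rem}

\begin{rem}[What is not proved]
The applied stress is integrable up to $T$, but we do not claim that it is bounded. The case $a=0$ with smooth data remains open.
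\end{rem}

We describe the mechanism. Consider a vertical half-line of dislocations with $4\pi Pd$ dislocations per unit length, ending at height $d$ above a point. Near that point it compresses dislocations of its own sign at rate $P$, and expands those of the other sign. Now superpose many half-lines ending at heights $d_1\gg d_2\gg\cdots$, each weak compared with the sum of the preceding ones. Such a wall holds itself together, and its total rate can be very large.

Smooth data contain no wall with a large rate at an arbitrarily small scale, and the mass on each horizontal line is conserved. The walls must therefore be made by separating the mass on neighbouring lines. We use $a(t)$ to move the last wall rapidly back and forth relative to the dislocations of the other sign. On average they see a flow with two wells and an adjustable stagnation point in between. There a smooth seed is compressed, sheared and cut in two. Its upper part falls into the left well and forms a smaller and stronger wall, while its lower part is stored in the right well. The two signs then exchange roles.

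\subsection{Comments on the proof and related literature}

Global results for smooth solutions are known in the one-dimensional reduction \cite{E07,EF}, with fractional dissipation of order at least one \cite{LMX}, and in a perturbative regime \cite{WC}. See \cite{GMPS} for the derivation of the model from discrete dislocations. To our knowledge, no singularity arising from smooth non-negative densities was known.

Building a singularity from an infinite cascade of layers is the strategy of C\'ordoba and Mart\'inez-Zoroa \cite{CM}; see also \cite{Z}. There each layer is amplified by an instability. Here the linearization around uniform densities is dissipative, and the layers are produced by cutting. That the strain at a point accumulates over the outer scales is familiar from \cite{KS,Elg}. Our support estimate combines the symmetrization of Delort and Schochet \cite{Sch} with high moments, as in the confinement of vorticity \cite{ISG}. The shearing step uses the tangential regularity estimates of Chemin \cite{Ch} and Bertozzi--Constantin \cite{BC}. The correction of the initial data in Lemma \ref{jumps} follows the idea of \cite{ISW}.

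\subsection{Notation}

The \emph{line mass} of a density on the line $x_2$ is its integral in $x_1$. We write $[\,\cdot\,]$ for the H\"older seminorm of order $1/2$. We fix three smooth functions:
\begin{itemize}
\item an even cutoff $\chi$, non-increasing on $[0,\infty)$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$;
\item a non-decreasing $H$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$;
\item a mollifier $\varphi_\delta=\delta^{-1}\varphi(\cdot/\delta)\ge0$ of integral one, supported in $[-\delta,\delta]$.
\end{itemize}
The letters $c$ and $C$ denote small and large positive constants.

\subsection{Organization of the paper}

In Section \ref{s2} we pass to moving frames and reduce the theorem to piecewise constant displacements. Section \ref{s3} contains the support estimate. In Section \ref{s4} we define the data and the displacement. The a priori estimates are proved in Section \ref{s5}, and Theorem \ref{main} in Section \ref{s6}.

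\section{Concerning the smooth solutions of (P)}\label{s2}

We have $R_1^2R_2^2(\rho^+-\rho^-)=K_{\rm per}*(\theta^+-\theta^-)$. The kernel $K_{\rm per}$ is odd in $x_1$, and on $(-1,1)^2$ it differs by a smooth function from
$$K=\p_1\p_2^2\Psi=\frac{x_1(x_1^2-x_2^2)}{4\pi|x|^4},\qquad \Psi=\frac{|x|^2\log|x|}{8\pi}.$$
Integration in $x_2$ shows that the line mass $4\pi Pd$, placed on $\{x_1=0,\ x_2>d\}$, generates the velocity
\begin{equation}\label{Gamma}
-Pd\,\Gamma(x/d),\qquad \Gamma(x)=\frac{x_1(1-x_2)}{x_1^2+(1-x_2)^2}.
\end{equation}

Set $D(t)=-2\int_0^ta$ and replace $\theta^\pm(x,t)$ by $\theta^\pm(\pm(x_1-D(t)/2),x_2,t)$. Then \eqref{P} takes the symmetric form
\begin{equation}\tag{Q}\label{Q}
\p_t\theta^\pm+\p_1(u^\pm\theta^\pm)=0,\qquad u^\pm(x)=(K_{\rm per}*\theta^\pm)(x)+(K_{\rm per}*\theta^\mp)(D(t)-x_1,x_2).
\end{equation}
Adding a constant to $D$ amounts to translating the initial data. Each sign now has its own frame. A point of abscissa $x_1$ in one frame \emph{appears} at $D-x_1$ in the other, and distances between objects of opposite signs are understood in this way.

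\begin{lem}[Local theory]\label{local}
Let $D$ be bounded and measurable. Smooth data generate a unique maximal solution of \eqref{Q}, smooth in $x$, both forward and backward in time. It preserves non-negativity and line masses. If its lifespan is finite, then $\|\theta^+\|_\infty+\|\theta^-\|_\infty$ is unbounded. On compact time intervals it depends continuously, in every $C^0_tH^k_x$, on the data in $C^\infty$ and on $D$ in $L^1$.
\end{lem}

\begin{proof}
This is the argument of \cite[Theorem 1.1]{LMX}. The map $\theta\mapsto\nabla u$ is a sum of multipliers of order zero composed with isometries. Hence, with constants independent of $D$,
$$\Big|\frac d{dt}\|\theta\|_{H^k}\Big|\le C_k(\|\theta\|_\infty+\|\nabla u\|_\infty)\|\theta\|_{H^k},\qquad \|\nabla u\|_\infty\le C+C\|\theta\|_\infty\log(e+\|\theta\|_{H^3}).$$
Two solutions bounded in $H^3$ satisfy $|\frac d{dt}\|\theta-\theta'\|_2|\le C(\|\theta-\theta'\|_2+|D-D'|)$. Existence, uniqueness and the criterion follow as usual, and continuous dependence follows by interpolation. Signs and line masses are preserved because the transport is horizontal.
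\end{proof}

\begin{lem}[Removal of jumps]\label{jumps}
Let $D$ be piecewise constant on $[0,T)$, with locally finitely many jumps and total variation at most $\varepsilon$. Let $\theta\ge0$ be a solution of \eqref{Q} on $[0,T)$, smooth in $x$. Then there are $\tilde D\in C^\infty([0,T))$, of total variation at most $\varepsilon$, and a corresponding smooth solution $\tilde\theta\ge0$ with the same line masses, such that $|\tilde\theta-\theta|\le1$.
\end{lem}

\begin{proof}
Let $s_1<s_2<\cdots$ be the jump times. At step $k$, replace the jump at $s_k$ by a smooth monotone transition on a short interval ending at $s_k$. Keep the solution for $t\ge s_k$, and solve backward from $s_k$. By Lemma \ref{local}, if the interval is short enough, the new solution exists on $[0,s_k]$ and differs from the previous one by at most $2^{-k}$ in $C^0_tH^{k}_x\cap L^\infty$. These solutions converge to $\tilde\theta$.
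\end{proof}

It is thus enough to construct an unbounded solution with a piecewise constant $D$.

\section{Propagation of the support}\label{s3}

In this section $\theta\ge0$ is smooth and supported in a unit disc. If its line masses are at most $\gamma$ and $x$ is at distance at least $\delta$ from its support, integration line by line gives
\begin{equation}\label{far}
|K*\theta(x)|\le C\gamma\log(2+1/\delta),\qquad |\nabla^k(K*\theta)(x)|\le C_k\gamma\delta^{-k}\quad(k\ge1).
\end{equation}
If $\p_t\theta+\p_1((f+K*\theta)\theta)=0$, then, since $K$ is odd,
\begin{equation}\label{sym}
\frac d{dt}\int\phi\,\theta=\int(\p_t\phi+f\p_1\phi)\theta+\frac12\iint K(x-x')\big(\p_1\phi(x)-\p_1\phi(x')\big)\theta(x)\theta(x').
\end{equation}
The last term is at most $C\|\nabla\p_1\phi\|_\infty\M^2$, where $\M$ is the total mass.

\begin{lem}[Persistence of a vacuum]\label{vac}
There is an absolute constant $c_0>0$ with the following property. Let $\theta$ solve the above equation on $[0,\tau]$. Let $g$ be Lipschitz, let $0<\delta\le\varrho$, and put $\Pi_t=\{|x_1-g(t)|\le\varrho,\ |x_2-y|\le\delta\}$. Assume that
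$$|f-\dot g|\le\frac{\varrho}{4\tau}\ \text{ on }\Pi_t,\qquad \M\tau\le c_0\varrho\delta,\qquad\theta(\cdot,0)=0\ \text{ on }\Pi_0 .$$
Then $(g(t),y)\notin\supp\theta(\cdot,t)$ for $0\le t\le\tau$.
\end{lem}

\begin{proof}
Put $\varrho(t)=\varrho(1-t/2\tau)$ and $\psi=\chi((x_1-g)/\varrho(t))\,\chi((x_2-y)/\delta)$. The first assumption gives $\p_t\psi+f\p_1\psi\le0$. For $k\ge2$,
$$|\psi^{k-1}\p_1\psi(x)-\psi^{k-1}\p_1\psi(x')|\le\frac{C|x-x'|}{\varrho\delta}\sum_{i=0}^{k-2}\psi(x)^i\psi(x')^{k-2-i}.$$
By \eqref{sym}, the moments $I_k=\int\psi^k\theta$ satisfy
$$\dot I_k\le\frac{Ck}{\varrho\delta}\sum_{i=0}^{k-2}I_iI_{k-2-i}\quad(k\ge2),\qquad I_0=\M,\qquad I_1^2\le I_0I_2,$$
and $I_k(0)=0$ for $k\ge1$. We have $\sum_i(i+1)^{-2}(k-1-i)^{-2}\le C(k+1)^{-2}$, and integration of $t^{k/2-1}$ absorbs the factor $k$. Induction therefore gives
$$I_k\le\frac{\M}{(k+1)^2}\Big(\frac{C_1\M t}{\varrho\delta}\Big)^{k/2}$$
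for a large absolute $C_1$. If $c_0C_1\le1$, then $I_k\to0$, so $\theta$ vanishes where $\psi=1$.
\end{proof}

\begin{cor}[One step of the support]\label{step}
Let $\p_t\theta+\p_1(u\theta)=0$, with line masses at most $\gamma$, and put $\theta^y=\chi((x_2-y)/4\delta)\theta$. Let $V\ge\gamma$ and $\delta\le V\tau$. Let $v$ be a horizontal velocity with $\tau|\nabla v|\le c$, such that
$$|u-K*\theta^y-v|\le V\qquad\text{for }|x_2-y|\le\delta .$$
If $(x_1,y)\in\supp\theta(\cdot,t+\tau')$ with $\tau'\le\tau$, then its preimage at time $t$ under the flow of $v$ lies within $CV\tau$ horizontally, and $\delta$ vertically, of a point of $\supp\theta(\cdot,t)$. The assumptions are needed only within distance $CV\tau$ of this trajectory.
\end{cor}

\begin{proof}
Apply Lemma \ref{vac} to $\theta^y$, whose mass is at most $8\gamma\delta$. Take for $g$ the trajectory, and for $\varrho$ a large multiple of $V\tau$.
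\end{proof}

Iterating, we see that each point of the support is the end of a \emph{chain} of points of the support, one per time step. Let $x_*(t)$ satisfy $|\dot x_*-v(x_*,0)|\le V$, and suppose $|\nabla v|\le CA$ between $(x_*,0)$ and the chain, with $A\tau\ll1$. Then the relative abscissas $p_k=x_1-x_*$ of the chain satisfy
\begin{equation}\label{chain}
p_{k+1}-p_k=\int_{\rm step}\big[v(x_*+p_k,x_2)-v(x_*,0)\big]dt+O\big(V\tau+A^2\tau^2(|p_k|+|x_2|)\big),
\end{equation}
and $x_2$ changes by at most $\delta$ per step.

\section{Construction of the data and of the displacement}\label{s4}

\subsection{Parameters}

We choose, in this order, large constants $\Xi$ and $C_0$, a large integer $M$, then $k_0=16(4M+20)$, and finally a large integer $n_0$. The solution is made of \emph{levels} $m\ge n_*=n_0-k_0-2$, and level $m$ has sign $(-1)^m$. The symbols $o(\cdot)$ and $\ll$ refer to $n_0\to\infty$, uniformly in $m$. The constants $c,C$ may depend on $\Xi$ and $L$, but not on $M$; the constant in $O(1/\Xi)$ is absolute. Put
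\begin{gather*}
\lambda_m=(m!)^{10},\qquad A_m=\lambda_1\cdots\lambda_m,\qquad \nu_m=m^{-8},\qquad b_m=\frac{\nu_mA_{m-1}}{2\Xi},\\
J_m=\lambda_m^{4M+7},\quad\eta_m=\lambda_m^{-4M-20},\quad N_m=\eta_m^{-10},\quad\Lambda_m=m^{-20}N_m,\quad r_m=e^{-\Lambda_m}.
\end{gather*}
When a level $m$ is under discussion \emph{we drop the index $m$, and write $n=m-1$ and $b=b_{n}$}.

Level $m$ has $J$ \emph{bands}. For $1\le j\le J$ put
$$d_j=\eta^{3(j-1)}e^{-N},\qquad h_m=d_J,\qquad B_j=(1+\mu)^{j-1}b,\qquad\gamma_j=4\pi P_jd_j,$$
where
$$P_j=\mu B_j,\quad\omega_j=\mu^{1/2}(B_j/b)^M\quad(j<J),\qquad\quad P_J=\nu A,\quad\omega_J=\nu^{1/2},$$
and $\mu$ is determined by $\sum_jP_j=A$. Thus $B_j=b+\sum_{i<j}P_i$. The number $A$ exceeds any fixed power of $\lambda$, and direct computation gives
\begin{equation}\label{sizes}
\begin{gathered}
A/b\le\lambda^2,\qquad\lambda^{-4M-7}\le\mu\le\lambda^{-4M-6},\qquad\eta\ll\omega_j\le\lambda^{-3}\ \ (j<J),\\
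P_j\ge1,\qquad\gamma_{j+1}\le\eta^2\gamma_j,\qquad\log(A/\eta)\ll m^3,\qquad\eta^{-6}+m^{100}N_{m-1}\ll\Lambda,\\
h_m\ge e^{-N-\Lambda/1000},\qquad\gamma_1\le e^{-3N/4},\qquad\gamma_1\le e^{\Lambda/1000}h_m .
\end{gathered}
\end{equation}
In particular $r_m$ is smaller than any fixed power of $h_{m-1}$, and $d_1$ is smaller than any fixed power of $r_m$.

\subsection{The initial data}

We use marked points on the line $x_2=0$. In the frame of level $m$ there will be a \emph{centre} $c_m$ and an \emph{anchor} $y_{m-1}$. Each sign also has a \emph{marker} $q$, transported by its full velocity $u^\pm$. At $t=0$ we set
$$y_{n_*-1}=y_{n_*}=0,\qquad c_m=y_{m-1}-\tfrac72h_{m-1}\ \ (n_*\le m\le n_0),\qquad y_{m+1}=c_m\ \ (n_*\le m<n_0),$$
and we place the two markers at $y_{n_0-1}$ and $y_{n_0}$.

The first levels are walls, and the others are seeds placed next to the marker of their sign. With $\zeta_j=rd_j/d_1$, their bands are
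$$\theta_{m,j}(x,0)=\gamma_j\,\chi(x_2/r)\cdot
\begin{cases}
H\big((x_2-d_j)/\eta d_j\big)\,\varphi_{\eta h_m}(x_1-c_m),&n_*\le m\le n_0,\\[2pt]
\varphi_{\eta\zeta_j/10}(x_1-q-\zeta_j),&m>n_0 .
\end{cases}$$
Put $\theta_m=\sum_j\theta_{m,j}$. The $C^k$ norm of a seed is at most $C_ke^{-3N/4+3(k+1)\Lambda}$. Since $N/\Lambda\to\infty$, the sum of the levels of each sign is smooth. Let $\ell^\pm(x_2)<L$ be its line mass. We add to it the \emph{background} $(L-\ell^\pm(x_2))\varphi_{1/16}(x_1-1/4)$. This defines smooth periodic data $\theta_0^\pm\ge0$ with line mass $L$.

Each band is transported by the velocity of its sign. With $v_m=K*\theta_m$, the velocity in the frame of level $m$ is, near the origin,
$$u=U^{\rm bg}+\sum_{k\equiv m}v_k(x)+\sum_{k\not\equiv m}v_k(D-x_1,x_2),$$
where congruences are modulo $2$. The term $U^{\rm bg}$ collects the backgrounds and the contributions of $K_{\rm per}-K$. In either frame, $U^k$ denotes this sum with the levels larger than $k$ omitted.

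\subsection{Stations}

\emph{Station $n$} uses the wall of level $n$ to act on level $n+1$, near the anchor $y_n$. Its coordinate is $z=(x_1-y_n)/h_n$. It has two parameters,
$$\kappa\in[\kappa_0-\delta_0,\kappa_0+\delta_0],\qquad\beta\in[0,1],\qquad\text{where }\kappa_0=\tfrac8{49},\ \delta_0=\tfrac1{100},$$
and a list of points $\xi$ with weights $w$. If the station is \emph{closed}, its near points are $\xi=\pm\sqrt3/2$, each of weight $1$. If it is \emph{open}, its only near point is $\xi=0$, of weight $2$. In both cases there are two far points. The point $\xi=-\Xi$ has weight $\beta\Xi$. The point $\xi=-\Xi^3$ has the positive weight for which
\begin{equation}\label{total}
\sum w=\frac{\nu_n(A_{n-1}-\kappa b_n)}{(1-\nu_n)b_n}=2\Xi\,(1+o(1)).
\end{equation}
The average flow will be described by
$$F(z)=\sum_{\rm near}w\,\Gamma(z-\xi,0)-\kappa z,\qquad G(z)=\sum_{\rm near}w\,\p_2\Gamma(z-\xi,0).$$
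We have $\p_2\Gamma(z,0)=z(1-z^2)/(1+z^2)^2$, and
$$\frac{F(z)}z=\frac{8z^2(47/4-z^2)}{49\,(49/16+z^2/2+z^4)}+\kappa_0-\kappa\ \ \text{(closed)},\qquad\frac{F(z)}z=\frac2{1+z^2}-\kappa\ \ \text{(open)}.$$
Hence, for an absolute constant $c_1\in(0,\delta_0)$:
\begin{enumerate}
\item[(F1)] $F(z)/z\ge c_1$ for $1/3\le|z|\le3$, and $F(z)/z\le-c_1$ for $4\le|z|\le8$.
\item[(F2)] $F'\le-c_1$ and $c_1\le G\le1/2$ on $[-8,-2]$.
\item[(F3)] For a closed station, $F'(0)=\kappa_0-\kappa$ and $G(0)=0$. If moreover $\kappa=\kappa_0-\delta_0$, then $F(z)/z\ge c_1$ for $0<|z|\le3$.
\end{enumerate}

We say that $D$ \emph{visits} $(n,\xi)$ during a time interval if it is set to $c_n+y_n+\xi h_n$ at the beginning, and is reset to this value whenever the discrepancy reaches $\eta_nh_n$. The centre $c_n$ then appears at $z=\xi+O(\eta_n)$.

\subsection{The schedule}

Time is divided into \emph{stages} $n=n_0,n_0+1,\dots$. Stage $n$ is divided into \emph{cycles} of length $A_{n+1}^{-4}$, and all decisions below are taken at ends of cycles. During stage $n$ the stations $j$ with $n-k_0\le j\le n$ are \emph{in service}, and the older ones are \emph{retired}. In each cycle, $D$ visits each point $(j,\xi)$ of each station in service, for the fraction
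\begin{equation}\label{frac}
\frac{w\,b_j}{\nu_jA_j}=\frac{w}{2\Xi\lambda_j}
\end{equation}
of the cycle. For the rest of the cycle it visits $(n-k_0-2,-\Xi)$.

To each marker we attach its accumulated strain $\alpha$ and slope $\sigma$:
$$\dot\alpha=\p_1u(q,0),\qquad\dot\sigma=\p_2u(q,0)+\sigma\,\p_1u(q,0),\qquad\alpha(0)=\sigma(0)=0 .$$
While station $n$ is closed, its anchor $y_n$ is the marker of its frame. After it is opened, $\dot y_n=U^n(y_n,0)$. The centres move by $\dot c_m=U^m(c_m,0)$. Station $n$ may follow two feedback rules, with quantities counted from the time the rule comes into force.
\begin{itemize}
\item \emph{Strain rule}: $\kappa=\kappa_0+\delta_0$ if $\alpha$ has increased, and $\kappa=\kappa_0-\delta_0$ otherwise.
\item \emph{Shear rule}: $\beta=1$ if $\int\p_2U^n(c_{n+1},0)\,dt>0$, and $\beta=0$ otherwise.
\end{itemize}

At the beginning of stage $n$, station $n$ is created, closed. With $m=n+1$, the stage has five phases.
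\begin{enumerate}
\item \emph{Compression.} Take $\kappa=\kappa_0+\delta_0$ and $\beta=0$, until $re^\alpha\le\eta^{-4}d_1$.
\item \emph{Shearing.} Take $\beta=1$ and use the strain rule, until $\sigma\le-\eta^{-4}$.
\item \emph{Cutting.} Take $\kappa=\kappa_0-\delta_0$ and $\beta=0$, for a time $C_0N/b$.
\item \emph{Settling.} Create $c_m$ at $z=-7/2$. From now on station $n$ follows the shear rule, and it follows the strain rule as long as it is closed. This phase lasts for a time $C_0JN/b$.
\item \emph{Transfer.} Open station $n-1$, shift its anchor by $+h_{n-1}/2$, and fix its parameter $\kappa=\kappa_0$. Wait until the marker $q'$ which was its anchor satisfies $q'-c_n\le\eta_nh_n$.
\end{enumerate}
At $t=0$, station $n_0-1$ is closed and follows both rules. The older stations are open, with $\kappa=\kappa_0$, and follow the shear rule. As long as the solution exists, this prescription defines a piecewise constant $D$.

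\section{Estimates on the solution}\label{s5}

Level $m$ is \emph{dormant} before stage $m-1$. It is \emph{active} from the beginning of that stage until the time $t_m'$ at which $\alpha$ has gained $\Lambda/100$ in the cutting phase. It is \emph{cut} after $t'_m$, and \emph{settled} after the settling phase. The levels $m\le n_0$ are cut and settled from the start. In the coordinate of station $n=m-1$, define the \emph{store} and the \emph{transition strips} by
$$\D_m=\begin{cases}\{0.95\le z\le5\}&\text{(closed)},\\ \{0.45\le z\le5\}&\text{(open)},\end{cases}\qquad\qquad\Sigma_j=\{|x_2-d_j|\le2\eta d_j\}.$$

\begin{pro}[Structure of the solution]\label{struct}
The following properties hold as long as the solution exists.
\begin{enumerate}
\item[(I1)] Stage $n$ lasts at most $\eta_n^{-12}/A_n$. The backgrounds stay in $1/8\le x_1\le3/8$, and the marked points stay in $|x_1|\le1/100$.
\item[(I2)] The centre $c_m$ lies in $-5\le z\le-2$, and $|y_{m+1}-c_m|\le3\eta h_m$. During its transfer to $c_m$, a marker satisfies $q>c_m$ and $z\le-1/3$.
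\item[(I3)] A dormant or active level lies within $r^{1/2}$ of its marker. While it is dormant, $|\alpha|\le\Lambda/1000$ and $\|v_m\|_{C^{1,1/2}}\le e^{-N/2}$. Afterwards it stays at distance at least $e^{-2N}$ from its marker.
\item[(I4)] A cut level lies in $|z|\le5$.
\item[(I5)] After the cutting phase, and on lines outside all the strips, band $j$ lies in $2\le z\le5$ if $x_2<d_j$, and in $-5\le z\le-2$ if $x_2>d_j$. The mass of the level in $\Sigma_j\setminus\D_m$ is at most $20\eta\gamma_jd_j$.
\item[(I6)] For a settled level, on the lines $(1+3\eta)d_j\le x_2\le d_j/\eta$, the bands $i\ge j$ lie in $|x_1-c_m|\le\omega_jx_2$.
\end{enumerate}
\end{pro}

We argue by continuity. We assume these properties on $[0,t]$ and show that they hold with strict margins, as they do initially. On a compact interval of existence, (I3) is automatic for all large $m$, because the flow is smooth and $\Lambda_m\to\infty$. So only finitely many conditions are at stake. By (I1), $t<1$ and $U^{\rm bg}$ is bounded in $C^3$ near the origin.

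\subsection{Useful estimates}

In the frame of level $n+1$, let $Y_n=\{|x_1-y_n|\le8h_n,\ |x_2|\le r_{n+1}^{1/2}\}$. This box contains level $n+1$ once it is no longer dormant.

\begin{lem}[Relative positions]\label{pos}
i) For $n\ge k$, the box $Y_n$ is at distance at least $h_{k-1}/20$ from $\D_k$, and at least $h_k/4$ from level $k$. During a visit to a station $j<k$, the box $Y_k$ appears at distance at least $h_{k-1}$ from $c_k$.

ii) Both markers are at distance at least $e^{-2N_k}$ from every non-dormant level $k$.
\end{lem}

\begin{proof}
i) By (I2), the boxes $Y_{k+1},Y_{k+3},\dots$ lie within $o(h_k)$ of $c_k$, and $Y_{k+2},Y_{k+4},\dots$ lie in $Y_k$. Also $c_{j+1}+y_{j+1}=c_j+y_j+O(h_j)$. Hence during a visit $(j,\xi)$ the box $Y_k$ appears:
\begin{itemize}
\item within $Ch_k$ of $c_k$, if $j\ge k$;
\item within $o(h_j)$ of $y_j+\xi h_j$, if $j=k-1$;
\item at distance $|y_j+\xi h_j-c_{j+1}|+o(h_j)\ge h_j$ from $c_k$, if $j<k-1$.
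\end{itemize}
The points $\xi$ avoid both the store and the interval $[-5,-2]$. Finally, by (I5), level $k$ lies in its store on the lines $x_2\le3h_k/4$.

ii) By i) and (I3), only one case remains: $k$ is the last non-dormant level, and the opposite marker $q$ is at station $k-2$ or on its way to $c_{k-1}$. During visits to stations $j\le k-2$, the list above shows that level $k\subset Y_{k-1}$ appears at distance at least $h_{k-2}/4$ from $q$. During a visit $(k-1,\xi)$, the marker appears at
\begin{equation}\label{appear}
z=\xi-(q-c_{k-1})/h_{k-1}+o(1)\le\xi+o(1)
\end{equation}
in the coordinate of station $k-1$. Before the transfer this is far from level $k$. During the transfer, level $k$ is settled and this point is at distance at least $h_{k-1}/20$ from $\D_k$.
\end{proof}

By \eqref{far}, a non-dormant level $m$ therefore induces a velocity at most $C\gamma_1N$ at the markers, at $y_{m-1}$ and $c_m$, and near the earlier levels. For an earlier level this is negligible on all its scales, and so are the velocities of the dormant levels.

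After the cutting phase we split $v_m=v^0+\sum_{j=1}^Jv^j$. Put $d_0=\eta^{-3}d_1$. For $j\ge1$, the field $v^j$ is generated by the part of the level outside $\D_m$ on the lines $(1-2\eta)d_j\le x_2<(1-2\eta)d_{j-1}$. By (I5), outside $\Sigma_j$ this part consists exactly of the bands $i\ge j$. We identify $c_m$ with $(c_m,0)$.

\begin{lem}[Field of a wall]\label{wall}
Let $x$ be at distance at least $h_{m-1}/20$ from $\D_m$. If $|x_2|\le2d_1/\eta$, then $|\nabla v^0|\le\eta b$. If (I6) holds for the index $j$ and $|x_2|\le d_j/2$, then
\begin{equation}\label{layer}
\nabla v^j=-P_j\nabla\Gamma\Big(\frac{x-c_m}{d_j}\Big)+O(P_j\omega_j),\qquad|\nabla v^j|\le CP_j\Big(\eta+\frac{d_j}{d_j+|x_1-c_m|}\Big).
\end{equation}
For a settled level and $|x_2|\le h_m/2$, we also have $|\nabla^2v_m|\le CA/h_m$.
\end{lem}

\begin{proof}
The field $v^0$ comes from the store and from the lines above $d_0/2$, so its bound follows from \eqref{far}.

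Compare $v^j$ with \eqref{Gamma}. The lines with $|x_2'-d_j|\le3\eta d_j$ or $x_2'\ge d_j/\eta$ contribute $O(\eta P_j)$ to either gradient, by (I5). On the other lines the mass is $\gamma_j(1+O(\eta))$, and it is within $\omega_jx_2'$ of $x_1=c_m$. Since $|\nabla^2K(x-x')|\le C(x_2')^{-3}$, the first estimate follows. On these lines we also have $|x-x'|\ge c(|x_1-c_m|+x_2')$, which gives the second. The bound on $\nabla^2v_m$ is obtained in the same way.
\end{proof}

By \eqref{sizes}, the errors in the first part of \eqref{layer} satisfy
\begin{equation}\label{errs}
\sum_{j<J}P_j\omega_j\le\lambda^{-3}A\ll b,\qquad P_J\omega_J=\nu^{3/2}A .
\end{equation}

\begin{lem}[Average field of a station]\label{avg}
In $Y_n$ we have $|\nabla U^n|+h_n|\nabla^2U^n|\le CA_n$. If station $n$ is in service, the averages $\langle\cdot\rangle$ over a cycle, at fixed $z$ and $x_2$, satisfy
\begin{equation}\label{mean}
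\langle|\nabla U^n|\rangle\le CA_{n-1},\qquad\langle\nabla U^n\rangle=b_n\Big[\big(F'(z),\,G(z)-\beta\big)+O(1/\Xi)\Big].
\end{equation}
\end{lem}

\begin{proof}
The first bound follows from Lemmas \ref{pos} and \ref{wall}. We list the contributions to the average.

The background and the levels $k\le n-2$ contribute $O(A_{n-2})=o(b_n)$. Level $n-1$ is seen within $4\eta_{n-1}h_{n-1}$ of its centre. By \eqref{layer} and \eqref{errs}, it contributes $(-A_{n-1},0)+o(b_n)$.

Level $n$ has the opposite sign. During visits to earlier stations it contributes $O(\eta_nA_n)=o(b_n)$, by Lemma \ref{pos} and the second part of \eqref{layer}. Visits to later stations occupy a fraction $O(1/\lambda_{n+1})$ of the cycle. They contribute $O(A_n/\lambda_{n+1})=O(n^{-10}A_{n-1})=o(b_n)$. During a visit $(n,\xi)$, since $\Gamma$ is odd in its first variable, level $n$ contributes
$$\big((1-\nu_n)A_n,0\big)+\nu_nA_n\nabla\Gamma(z-\xi,0)+O(\nu_n^{3/2}A_n).$$
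Multiply by the fractions \eqref{frac} and add. By \eqref{total}, the constant terms and level $n-1$ together give $(-\kappa b_n,0)$, and the errors are $o(b_n)$. The far points give $b_n[(0,-\beta)+O(1/\Xi)]$.
\end{proof}

We fix $\Xi$ so that the error $O(1/\Xi)$ is much smaller than $c_1$. By (F2), the shear rule then pushes its integral toward zero in every cycle. Hence, while station $n$ is in service,
\begin{equation}\label{noshear}
\Big|\int\p_2U^n(c_{n+1},0)\,dt\Big|\le CA_nA_{n+1}^{-4}
\end{equation}
over any interval after the creation of $c_{n+1}$.

\subsection{A priori estimates for the seeds}

Fix $m>n_0$. For $|\zeta|,|x_2|\le2r$, let $X(\zeta,x_2,t)$ be the abscissa of the particle starting from $(q(0)+\zeta,x_2)$, and let $S=\p_2X$. Then
\begin{equation}\label{lag}
\p_t\log\p_\zeta X=\p_1u,\qquad\p_tS=\p_2u+S\,\p_1u .
\end{equation}
H\"older seminorms are taken in the current position $(X,x_2)$.

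While level $m$ is dormant or active, all other non-dormant levels have $k<m$. By Lemma \ref{pos}, \eqref{far} and (I3), the velocity $v=u-v_m$ satisfies, on the disc of radius $r^{1/2}$ about the marker,
\begin{equation}\label{amb}
\|\nabla v\|_{C^{1/2}}\le e^{CN_{m-1}}\le r^{-1/1000},\qquad|\nabla v-\nabla v(q)|\le r^{1/5}.
\end{equation}

\begin{lem}[Dormant levels]\label{dorm}
While level $m$ is dormant,
$$\p_\zeta X=e^\alpha(1+O(r^{1/5})),\qquad|S|\le r^{-1/200},\qquad|S-\sigma|\le r^{1/6},\qquad[S]\le r^{-1/10}.$$
The level lies within $r^{3/4}$ of its marker, and $\|v_m\|_{C^{1,1/2}}\le e^{-2N/3}$.
\end{lem}

\begin{proof}
By (I3), the bounds \eqref{amb} hold for $u$ itself, up to a factor $2$, and $e^{|\alpha(t)-\alpha(t')|}\le r^{-1/500}$. The first three estimates and the bound on the support follow from \eqref{lag}. In particular, the flow between any two times has Lipschitz constant at most $r^{-1/50}$. Taking differences in \eqref{lag} bounds $[S]$ and $[\log\p_\zeta X]$ by $r^{-1/10}$. Hence $\|\theta_m\|_{C^{1/2}}\le e^{-3N/4+C\Lambda}$, and the Schauder estimate gives the last claim.
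\end{proof}

During the shearing phase the density is too large to be neglected. What makes the self-interaction small is that the seed is almost one-dimensional and almost horizontal. To exploit this we use the following lemma from the appendix of \cite{BC}. Let $k$ be even, smooth away from $0$, homogeneous of degree $-2$ and of mean zero on circles. Then, for bounded compactly supported $\theta$,
\begin{equation}\label{BCl}
\Big[\int k(\cdot-x')\big(S(\cdot)-S(x')\big)\theta(x')\,dx'\Big]\le C[S]\big(\|\theta\|_\infty+\|{\rm p.v.}\,k*\theta\|_\infty\big).
\end{equation}

\begin{lem}[Active levels]\label{act}
The compression and shearing phases last at most $CN/b$, and $t'_m$ occurs within $C\Lambda/b$ of their end. While level $m$ is active, it lies within $r^{3/4}$ of its marker and at distance at least $e^{-N-\Lambda}$ from it, and $|\nabla v_m(q)|\le1$. At time $t_m'$, with $E=\eta^{-4}e^{\Lambda/100}$, band $j$ lies in
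\begin{equation}\label{tilt}
|x_1-q-E(d_j-x_2)|\le\tfrac15\eta E\,(d_j+|x_2|).
\end{equation}
\end{lem}

\begin{proof}
Write $\theta_m(x,0)=\chi(x_2/r)f(x_1-q(0))$, so that $f\le CAd_1/(\eta r)$. Put $\Theta=Ad_1/(\eta re^\alpha)$. We use a second continuity argument, with the assumptions
$$\p_\zeta X\ge e^\alpha/2,\qquad\Theta\le A,\qquad|S|\le r^{-1/25},\qquad[S]\le e^{m^9\Lambda}.$$
We extend $S$ to the plane with the same bounds.

\emph{Step 1 (the field of the seed).} We have $\theta_m=\chi f/\p_\zeta X$ and $r\operatorname{div}((S,1)\theta_m)=\chi'f/\p_\zeta X$. Both are bounded by $C\Theta$, and their absolute values have line masses at most $C\gamma_1$. For $0\le i\le3$ let $K_i=\p_1^{3-i}\p_2^i\Psi$, so that $K_2=K$. Integration by parts gives
$$e_i:=(\p_2+S\p_1)(K_i*\theta_m)=\int\p_1K_i(x-x')\big(S(x)-S(x')\big)\theta_m(x')\,dx'+K_i*\operatorname{div}((S,1)\theta_m).$$
Splitting at $|x-x'|=\gamma_1/\Theta$, we get $\int|x-x'|^{-3/2}\theta_m\le C(\Theta\gamma_1)^{1/2}$, and similarly for the last term. Thus $|e_i|\le C([S]+1/r)(\Theta\gamma_1)^{1/2}$, and $(1+|S|)^3|e_i|\le e^{-N/3}$ by \eqref{sizes}.

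The fourth derivatives $Q_i=\p_1^{4-i}\p_2^i(\Psi*\theta_m)$ satisfy $Q_{i+1}+SQ_i=e_i$ and $Q_0+2Q_2+Q_4=\theta_m$. Solving this system gives
\begin{equation}\label{oneD}
\nabla v_m=(Q_2,Q_3)=\frac{S^2\theta_m}{(1+S^2)^2}\,(1,-S)+O(e^{-N/3}).
\end{equation}
In particular $\nabla v_m(q)=O(e^{-N/3})$. By \eqref{BCl},
\begin{equation}\label{e2}
[e_2]\le C(\Theta+e^{-N/3})[S]+C\Theta/r .
\end{equation}

\emph{Step 2 (strain and slope).} Up to errors $O(1)$, the cycle averages of $\nabla u(q)$ are given by \eqref{mean} at $z=0$. Within one cycle, $\alpha$ and $\sigma/(1+|\sigma|)$ vary by $o(\eta)$. We use (F3), the identity $(\sigma e^{-\alpha})^{\boldsymbol\cdot}=e^{-\alpha}\p_2u(q)$ and the bound $\langle|\p_2u(q)|\rangle\le Cb/\nu$.

In the compression phase, $\alpha$ decreases at a mean rate comparable to $b$, by a total amount between $N/2$ and $N$. At its end, $re^\alpha=\eta^{-4}d_1(1+o(\eta))$ and $|\sigma|\le C/\nu$. In the shearing phase, the strain rule keeps $\alpha$ constant up to $o(\eta)$, while $\sigma$ decreases at a mean rate comparable to $b$. In the cutting phase, $\alpha$ increases at a mean rate comparable to $b$. This gives the durations. At $t_m'$ it gives
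$$re^\alpha=Ed_1(1+o(\eta)),\qquad\sigma=-E(1+o(\eta)).$$
It also gives $\Theta\le2\eta^3A$ and
$$\int\frac{\Theta\,dt}{1+\sigma^2}\le C\eta^3\frac Ab=o(\eta),\qquad\int\Theta\,dt\le C\frac{A}{\eta b}\le\Lambda .$$
The contribution of $v_m$ to $\p_tS$ is $e_2$. Hence \eqref{lag}, \eqref{amb}, \eqref{oneD} and Lemma \ref{dorm} yield
$$|S-\sigma|\le r^{1/10},\qquad\p_\zeta X=e^\alpha(1+o(\eta)).$$
Since $X-q=\int_0^\zeta\p_\zeta X(\cdot,0)+\int_0^{x_2}S(\zeta,\cdot)$, we obtain \eqref{tilt} and the two bounds on the support.

\emph{Step 3 (the seminorm of $S$).} Let $\delta S$ be the difference of $S$ between two particles at distance $\varrho(t)$. By \eqref{amb} and \eqref{e2},
$$\Big|\frac d{dt}\delta S-\dot\alpha\,\delta S\Big|\le C\Big((r^{1/5}+\Theta)[S]+r^{-2}\Big)\varrho^{1/2}.$$
Consider first the initial part of the compression phase, during which $\Theta\le r$. For $t'\le t$ in this period, $\alpha(t)\le\alpha(t')+1$ and $\varrho(t')\le C\nu^{-1}e^{\alpha(t')-\alpha(t)}\varrho(t)$. Duhamel's formula gives $[S]\le C\nu^{-1/2}(r^{-2}+r^{1/5}\sup[S])$, hence $[S]\le r^{-3}$.

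The remaining time up to $t_m'$ is at most $C\Lambda/b$, and over it $\int(\sup|\nabla u|+\Theta)\,dt\le C\Lambda/\nu$. Gronwall's lemma for $|\delta S|/\varrho^{1/2}$ gives $[S]\le e^{Cm^8\Lambda}$. All the assumptions are improved.
\end{proof}

\subsection{A priori estimates for the walls}

After $t'_m$ we control only the support of level $m$. We use chains with time step $\tau=A^{-3}$.

The ends of the phases of station $n=m-1$, its opening and its retirement are taken as ends of steps. This makes a bounded number of steps shorter. We call these steps, and all steps after the retirement, \emph{exceptional}. By (I1) and the choice of $k_0$, their total length $\tau_*$, each counted as $\tau$, satisfies $A\tau_*\le\eta^3$. In exceptional steps we use only the Lipschitz bound in \eqref{chain}. Altogether they change $p$ by at most
\begin{equation}\label{exc}
C\eta^3\big(|p|+|x_2|+V/A\big).
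\end{equation}
Any other step consists of complete cycles, up to a fraction $C/A$. So \eqref{mean} holds for averages over such a step, with $\kappa$ and $\beta$ replaced by their averages.

\begin{lem}[Cutting]\label{cut}
Properties (I4) and (I5), the location of $c_m$ in (I2), and the last assertion of (I3) hold with strict margins. From $t'_m$ until station $n$ is opened, $|\nabla v_m(q)|=o(b)$.
\end{lem}

\begin{proof}
\emph{Step 1 (lines outside the strips).} Apply Corollary \ref{step} to $\theta_m$, with $v=U^n$, $\delta=\eta\tau h_m/10$ and $V=C\gamma_1N$. This is allowed by \eqref{far} and Lemma \ref{pos}. A whole chain moves vertically by at most $\eta h_m/2$. With $p=x_1-y_n=zh_n$, \eqref{chain} and \eqref{mean} give
\begin{equation}\label{flow}
p_{k+1}-p_k=\tau\Big\{bh_n\big(F(z_k)+O(|z_k|/\Xi)\big)+O(V+A|x_2|)\Big\}.
\end{equation}
Since $V+Ar\ll bh_n$, (F1) keeps every chain in $|z|\le4+o(1)$ until the opening, and in $|z|\le9/2+o(1)$ afterwards. This proves (I4).

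Consider a chain ending on a line outside the strips. It starts at $t'_m$ on a line with $|x_2-d_j|\ge\eta d_j$ for all $j$. By \eqref{tilt} and \eqref{sizes}, at that time
\begin{equation}\label{gap}
|p|\ge e^{\Lambda/200}(\gamma_1+|x_2|).
\end{equation}
The last error in \eqref{flow} is then $o(b|p|)$. By (F3), during the cutting phase $|p|$ grows at a rate at least $cb$ until $|z|\ge3$. This takes at most $CN/b$, which is less than the length of the phase if $C_0$ is large. By (F1) and \eqref{exc}, the chain then stays in $|z|\ge3-o(1)$, or in $|z|\ge5/2-o(1)$ after the shift of the anchor.

Thus on such a line the support never meets $z=0$ after $t'_m$. Each particle stays on the side given by \eqref{tilt}: band $j$ is on the right if $x_2<d_j$, and on the left if $x_2>d_j$. This proves the first part of (I5), and the last assertion of (I3). The centre $c_m$ also obeys \eqref{flow}, and so stays in $[-9/2-o(1),-3+o(1)]$. For $m\le n_0$ the same argument starts at $t=0$.

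\emph{Step 2 (the strips).} We must check that the heavier bands $i<j$ do not remain outside the store on $\Sigma_j$. For $m\le n_0$ they are absent there, so let $m>n_0$. Let $\Phi$ be smooth and non-increasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. At the ends of steps we use the weights
$$\phi_k=\Phi(p/W_k)\,\chi\Big(\frac{x_2-d_j}{4\eta d_j}\Big),\qquad W_0=\frac{Ed_j}\eta,\qquad W_{k+1}=\min\{(1+cb\tau)W_k,\ h_n\}.$$
Note that $W_k=h_n$ before the end of the cutting phase. At the opening we keep the weight fixed in space, so that its first factor becomes $\Phi(z+1/2)$. By \eqref{tilt}, the bands $i<j$ do not meet the support of $\phi_0$. Hence $\int\phi_0\theta_m\le9\eta\gamma_jd_j$.

Let $\theta^\flat=\chi((x_2-d_j)/16\eta d_j)\theta_m$, whose mass is at most $C\eta\gamma_1d_j$. On the lines meeting the support of the weights, $f=u-K*\theta^\flat$ satisfies
$$|f-U^n(x_1,0)|\le V':=C(\gamma_1N+Ad_j)\ll bW_0 .$$
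Within a step, define $\phi$ by transporting $\phi_{k+1}$ backward along $U^n(x_1,0)-V'$. Since $\p_1\phi\le0$, we have $\p_t\phi+f\p_1\phi\le0$. By \eqref{mean}, (F1) and (F3), this flow moves the zone where $\Phi$ varies to the right, at least as fast as the weight moves. So $\phi\le\phi_k$ at the beginning of the step. In exceptional steps we instead let the weight recede, by a total relative amount $O(\eta^3)$.

Lemma \ref{avg} gives $|\nabla\p_1\phi|\le C/(W_0\eta d_j)$. By \eqref{sym}, the total increase of $\int\phi\,\theta_m$ is therefore at most
$$C\eta d_j\gamma_1^2/W_0\ll\eta\gamma_jd_j .$$
After the cutting phase the weight equals $1$ on the part of the support lying in $\Sigma_j\setminus\D_m$. This proves the second part of (I5), with $10$ in place of $20$.

\emph{Step 3 (the field at the marker).} Before the opening, the mass of $\Sigma_j$ to the left of $p=W_k/2$ contributes $O(\eta P_j)$ to $\nabla v_m(q)$. By \eqref{gap} and the definition of $W_0$, all remaining mass outside the parts so counted is at distance at least $ce^{\Lambda/200}\gamma_1$ from $q$. By \eqref{far} it contributes $O(1)$. The total is $O(\eta A)=o(b)$.
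\end{proof}

\begin{lem}[Settling]\label{settle}
If $M$ is large enough, (I6) holds with $\omega_j/2$ in place of $\omega_j$.
\end{lem}

\begin{proof}
We show by induction on $j$ that the conclusion for the index $j$ holds from the time $jC_0N/b$ after the beginning of the settling phase. For $m\le n_0$ the same argument shows that it persists from $t=0$.

Apply Corollary \ref{step} to $\sum_{i\ge j}\theta_{m,i}$, whose line masses are at most $2\gamma_j$. Take $\delta=\eta\tau d_j/10$ and
$$v=U^n+v^0+\sum_{i<j}v^i+\sum_{i\ge j}v^i(c_m),$$
so that $\dot c_m=v(c_m)$. The chains considered stay on the lines $(1+5\eta/2)d_j\le x_2\le2d_j/\eta$, and by (I5) in $-5\le z\le-2$.

We may take $V=Cm^3\gamma_j$. Indeed, by (I5), the sources of $v^j$ not contained in $\theta^y$ give at most $C\gamma_j\log(d_{j-1}/\delta)\le Cm^3\gamma_j$ at the chain. The fields $v^i$ with $i>j$, and the values $v^i(c_m)$ with $i\ge j$, add at most $C\gamma_j\log(1/\eta)$. Later levels are negligible.

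Let $p=x_1-c_m$. In \eqref{chain}, go from $c_m$ first vertically and then horizontally. On the vertical segment $\Gamma$ vanishes. By \eqref{noshear} and Lemma \ref{wall}, the average increment of $v$ there is $O(s_jx_2)$, where
$$s_j=\eta b+\sum_{i<j}P_i\omega_i .$$
On the horizontal segment, $U^n$ is contracting on average at a rate at least $cb$, by (F2). Each $v^i$ with $i<j$ contributes $-P_id_i\Gamma(p/d_i,x_2/d_i)$, which has the sign of $-p$, and has modulus at least $P_i|p|/2$ if $|p|\le d_j/\eta$. The errors add up to $o(b|p|)$ by \eqref{errs}. Hence
$$p_{k+1}-p_k=\tau\big\{-\Omega_kp_k+O(s_jx_2+m^3\gamma_j)\big\},$$
where $cb\le\Omega_k\le CA$ always, and $\Omega_k\ge cB_j$ if $|p_k|\le d_j/\eta$.

For $|p|\ge d_j/\eta$ the error term is $o(b|p|)$. Therefore, after a time $CN/b$ and at all later times,
$$|p|\le C\Big(\frac{s_j+m^3P_j}{B_j}+\eta\Big)x_2,$$
where the term $\eta$ accounts for \eqref{exc}. For $j<J$ we have
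$$\sum_{i<j}P_i\omega_i=\mu^{1/2}b^{-M}\sum_{i<j}(B_{i+1}-B_i)B_i^M\le\frac{B_j\omega_j}{M+1},\qquad m^3\mu+\eta\ll\omega_j .$$
For $j=J$ the bracket is $O(\lambda^{-3}+m^3\nu)=o(\nu^{1/2})$. Since $C$ does not depend on $M$, the lemma follows.
\end{proof}

\begin{lem}[Transfer]\label{trans}
The transfer of a marker to $c_m$ lasts at most $CN/b$, and changes its strain $\alpha$ by at most $CN$. The remaining assertions of (I2) hold with strict margins.
\end{lem}

\begin{proof}
The marker starts at $z=-1/2$ and obeys \eqref{flow}. By (F1) it moves to the left and reaches $z\le-5/2$ within a time $C/b$.

Let $p=q-c_m$. From then on $U^n$ reduces $\log p$ at a mean rate at least $cb$, by (F2). The fields $v^j$ with $0\le j<J$ have the favourable sign, up to errors $o(bp)$. For $p\ge d_{J-1}$, the second part of \eqref{layer} shows that $v^J$ contributes $o(bp)$. For $p\le d_{J-1}$ it contributes $O(\nu Ap)$, while the other fields contribute at most $-Ap/3$. Later levels contribute $o(b\eta h_m)$. So $\log p$ decreases at a mean rate at least $cb$ until the end of the phase, and $p$ stays positive. This gives the duration.

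Over the transfer, \eqref{mean} shows that $U^n$ changes $\alpha$ by at most $CN$. While $p\ge d_1/\eta$, we have $|\nabla v_m(q)|=o(b)$ by \eqref{layer}. Level $m+1$ then appears at distance at least $h_m$, by Lemma \ref{pos} and \eqref{appear}, and is negligible. The rest of the transfer lasts at most $CJ\log(1/\eta)/b$. During it, both gradients are at most $CA_{m+1}$, by Lemma \ref{wall} and \eqref{appear}. Their contribution is at most $\lambda^4J\log(1/\eta)\ll N$.

Finally, $|y_{m+1}-c_m|\le\eta h_m$ when station $m+1$ is created. Within $3\eta h_m$ of $c_m$ we have $\p_1U^m\le-A/2$ at all times, by Lemmas \ref{wall} and \ref{avg}. The later levels, and the shift of $y_{m+1}$ at its opening, are negligible compared with $\eta h_m$. Hence $|y_{m+1}-c_m|\le2\eta h_m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{struct}]
It remains to improve the bound on $\alpha$ in (I3), and (I1).

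While station $n$ is closed and level $m=n+1$ is cut, the levels larger than $n$ contribute $o(b)$ to $\nabla u(q)$. This follows from Lemma \ref{cut} for level $m$, and from (I3) and the proof of Lemma \ref{pos} for the later ones. By \eqref{mean} and (F3), the strain rule then keeps $\alpha$ constant up to $o(1)$, and the cutting phase changes it by at most $CN_m$. With Lemmas \ref{act} and \ref{trans}, the total change of $\alpha$ associated with level $m$ is at most $CN_m$. So while a level $m'$ is dormant, $|\alpha|\le CN_{m'-2}\ll\Lambda_{m'}$.

By Lemmas \ref{act} and \ref{trans}, stage $n$ lasts at most
$$C\,J_{n+1}N_{n+1}/b_n+CN_n/b_{n-1}\ll\eta_n^{-12}/A_n .$$
The total time is therefore at most $T_0=2\eta_{n_0}^{-12}/A_{n_0}=o(1)$. The marked points have speeds at most $C$, so they stay within $o(1)$ of the origin.

Each background is at a distance bounded below from all other mass. Corollary \ref{step}, whose proof applies equally to $K_{\rm per}$, can be used with a single step, $v=0$, $\tau=\delta=T_0$ and $V=C\log(1/T_0)$. It shows that the supports of the backgrounds move by $o(1)$. The continuity argument is complete.
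\end{proof}

\section{Proof of Theorem \ref{main}}\label{s6}

Let $T$ be the supremum of the times up to which the construction of Section \ref{s4} is defined. By Proposition \ref{struct}, $T\le T_0$. The marked points have bounded speeds, so the jumps of $D$ cannot accumulate within a stage.

\medskip\noindent\emph{Step 1 (the densities are unbounded).} If only finitely many stages begin, the solution ceases to exist at $T$, and it is unbounded by Lemma \ref{local}. Otherwise every level becomes settled before $T$. By (I6), on the line $x_2=2h_m$ its last band then has mass $4\pi\nu_mA_mh_m$ within an interval of length $4\nu_m^{1/2}h_m$. Hence $\|\theta_m\|_\infty\ge\nu_m^{1/2}A_m$, which tends to infinity.

\medskip\noindent\emph{Step 2 (the total variation of $D$).} The resets within visits contribute at most $CT$, by the bound on the speeds. Stage $n$ has at most $A_{n+1}^4$ cycles, each with at most $4k_0+5$ visits. Since $c_{j+1}+y_{j+1}=c_j+y_j+O(h_j)$, each change of visit moves $D$ by at most $Ch_{n-k_0-2}$. The total variation is therefore at most
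$$CT+Ck_0\sum_{n\ge n_0}A_{n+1}^4\,e^{-N_{n-k_0-2}} .$$
This tends to $0$ as $n_0\to\infty$, because $\log A_{n+1}\le(n+1)^3$. We choose $n_0$ so that both this quantity and $T_0$ are at most $\varepsilon$.

\medskip\noindent\emph{Step 3 (conclusion).} Lemma \ref{jumps} provides a smooth $\tilde D$ and a smooth non-negative solution of \eqref{Q} on $[0,T)$, with line masses $L$, which is still unbounded. Put $a=-\tilde D'/2$, so that $\int_0^T|a|\le\varepsilon$. Return to the fixed frame, and call the resulting densities $\theta^\pm$. Define
$$\rho_0^\pm(x)=\int_0^{x_1}\theta^\pm(s,x_2,0)\,ds .$$
These data are smooth and satisfy \eqref{H}. Transporting them with the velocities $\pm(K_{\rm per}*(\theta^+-\theta^-)+a)$ gives functions $\rho^\pm$ with $\p_1\rho^\pm=\theta^\pm$. They form the smooth solution of \eqref{P}, and their $x_1$-derivatives are unbounded as $t\uparrow T$. \hfill$\Box$

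\end{document}
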